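# Maxima of long memory stable processes generated by pointwise dual ergodic flows, for every memory parameter in (0,1)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Owada and Samorodnitsky proved a functional limit theorem for the partial maxima of a stationary symmetric $\alpha$-stable process generated by a pointwise dual ergodic map whose wandering rate has exponent $1/2<\beta<1$. Under their hypotheses alone, we show that the theorem remains true at $\beta=1/2$, and that for $0<\beta<1/2$ no subsequential limit is Fréchet. In the latter range we prove a functional limit theorem for every bounded kernel whenever the tail factor of the map has a finite invariant measure, in particular for every exact map. The proofs use no renewal theorem and no mixing rate. They rest on a coupling, built scale by scale, which shows that independent orbits almost meet whenever their scaling limits intersect.

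## 1. Introduction

The normalized partial maxima of an i.i.d. sequence with regularly varying tails converge to the extremal Fréchet process $Z_\alpha$; see Lamperti [9]. Long memory can change both the normalization and the limit. A natural class in which to study this consists of the processes
$$X_n=\int_E f\circ T^n\,dM,\qquad n=1,2,\dots,\tag{1.1}$$
where $M$ is a symmetric $\alpha$-stable random measure, $0<\alpha<2$, and $T$ preserves its infinite control measure $\mu$. Samorodnitsky [11] showed that the maxima grow more slowly than $n^{1/\alpha}$ when $T$ is conservative.

Owada and Samorodnitsky [10] assumed that $T$ is pointwise dual ergodic, that its wandering rate is regularly varying with exponent $\beta$, and that $f$ is bounded and supported by a uniform set. For $1/2<\beta<1$ they obtained the limit $Z_{\alpha,\beta}(t)=Z_\alpha(t^\beta)$. In their Remark 4.3 they noted that the case $\beta=1/2$ can be handled under additional conditions. They also predicted that for $\beta<1/2$ several Poisson points act together and rule out a Fréchet limit.

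Subsequent work has relied on renewal structure. For Markov shifts, Lacaux and Samorodnitsky [8] extended the theorem to random sup measures. Samorodnitsky and Wang [13] reached all $0<\beta<1$ and discovered the limit built from intersections of stable regenerative sets. They allow infinitely divisible noise, but their flow is an aperiodic Markov chain with a local bound on its return law, and $f$ is the indicator of a state. Chen and Samorodnitsky [6] treated the corresponding random fields. Bai, Owada and Wang [2] studied simultaneous visits of independent orbits for a class of systems including AFN maps, under a renewal-type assumption on the dual operator.

We return to the hypotheses of [10]. Our main result, Theorem 5.1, says the following.

* The theorem of [10] holds at $\beta=1/2$ with no additional condition.
* For $\beta<1/2$, again with no additional condition, no subsequential limit of the maxima is Fréchet. This confirms the prediction of [10].
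* For $\beta<1/2$ the functional limit theorem holds for all bounded signed $f$, provided that the tail factor of $T$ has an equivalent invariant probability. The limit is explicit. It depends on the tail factor, and it takes the form found in [13] for all $f$ exactly when $T$ is weakly mixing.

We do not know whether the proviso in the last statement can be removed.

The difficulty is that pointwise dual ergodicity controls only Cesàro sums of the dual operator, with no rate. It gives no useful bound on the second moment of the number of simultaneous visits of independent orbits, because small errors at successive scales can accumulate. We cancel these errors by a coupling that leaves the law of each orbit unchanged. Adjusting the dependence between given processes in order to control a linear combination of them is an idea familiar from Borell's work on Brunn–Minkowski type inequalities [5].

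Section 2 contains the ergodic theory that we need, and Section 3 describes the limit. Section 4 treats simultaneous visits. The main theorem is stated and proved in Section 5.

## 2. Ergodic theoretical notions

Our reference is Aaronson [1]. Throughout, $T$ is a conservative, ergodic, measure preserving map of a $\sigma$-finite infinite measure space $(E,\mathcal E,\mu)$, with dual operator $\widehat T$. We take $E$ to be standard Borel, as one may by passing to a countably generated factor. We assume that $T$ is pointwise dual ergodic with normalizing sequence $(a_n)\in RV_\gamma$, where
$$\gamma=1-\beta,\qquad 0<\beta<1,$$
and that $A$ is a uniform set. Thus $0<\mu(A)<\infty$, and there is $\psi\ge0$ with $\mu(\psi)=1$ such that $a_n^{-1}\sum_{k=0}^{n-1}\widehat T^k\psi\to1$ uniformly on $A$. Summation by parts and Potter's bounds give, for $\lambda>0$ and as $r\to\infty$,
$$\frac1{a_{\lceil r\rceil}}\sum_{k\ge ur}\mathrm e^{-\lambda k/r}\widehat T^k\psi\to\gamma\int_u^\infty \mathrm e^{-\lambda v}v^{\gamma-1}dv\quad\text{uniformly on $A$ and in }u\ge0.\tag{2.1}$$

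Put $\varphi_B(x)=\min\{k\ge1:T^kx\in B\}$, $\varphi=\varphi_A$ and $\varphi^*(x)=\min\{k\ge0:T^kx\in A\}$. The wandering rate is $w_n=\mu(\varphi\le n)=\int_A\min(\varphi,n)\,d\mu$. Every $B\subset A$ of positive measure is uniform, so by Proposition 3.8.7 of [1],
$$\mu(\varphi_B\le n)\sim w_n\sim\frac{n}{\Gamma(2-\beta)\Gamma(1+\beta)\,a_n}.\tag{2.2}$$
Let $\mu_n=\mu(\,\cdot\mid\varphi\le n)$. The invariance of $\mu$ gives
$$\sup_F|\mu_n(T^{-k}F)-\mu_n(F)|\le 2w_k/w_n.\tag{2.3}$$

The operator $\widehat T$ is the transition operator of a Markov chain $(Y_k)$ with $TY_{k+1}=Y_k$, which we call the *backward chain*. Under the $\sigma$-finite law $\mathbb P_\mu$ it is stationary, and $(Y_0,\dots,Y_n)$ is distributed as $(T^nx,\dots,x)$ under $\mu$. We discard $\mu$-null sets of states without comment.

Let $\mathcal T=\bigcap_kT^{-k}\mathcal E$ be the tail $\sigma$-field. The smallest set of $T^{-k}\mathcal E$ containing $B$, modulo $\mu$, is $T^{-k}\{\widehat T^k\mathbf 1_B>0\}$. Hence
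$$T^{-k}\{\widehat T^k\mathbf 1_B>0\}\uparrow\bar B,\tag{2.4}$$
where $\bar B$ is the smallest tail set containing $B$. Some of our results use the following condition.

**(T)** *There is a probability $m$ equivalent to $\mu$ such that $m(T^{-1}C)=m(C)$ for all $C\in\mathcal T$.*

It holds trivially if $T$ is exact, that is, if $\mathcal T$ is trivial.

Let $S$ be the closed range of a $\gamma$-stable subordinator. Let $V$ be independent of $S$, with $P(V\le v)=v^\beta$ on $[0,1]$, and put $R=V+S$. Write $\mathcal R_n(x)=\{k/n:1\le k\le n,\ T^kx\in A\}$.

**Proposition 2.1.** *(a) Under $\mu_n$, $\mathcal R_n\Rightarrow R\cap[0,1]$ in the Fell topology.*

*(b) Assume (T). Let $(R_j,y_j)_{j\le N}$ be i.i.d., with $R_j$ distributed as $R$ and $y_j$ independent of $R_j$ with law $m$. For finitely many sets $\mathcal X\in\mathcal T^{\otimes N}$, the sets $\mathcal R_n(x_j)$ and the indicators $\mathbf 1_{\mathcal X}(T^nx_1,\dots,T^nx_N)$ converge jointly in law, under $\mu_n^{\otimes N}$, to the sets $R_j\cap[0,1]$ and the indicators $\mathbf 1_{\mathcal X}(y_1,\dots,y_N)$.*

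*Proof.* (a) We use the renewal equation, as in the Dynkin–Lamperti theorem. Let $\sigma_s=\min\{k\ge ns:Y_k\in A\}$, and condition $\mathbb P_\mu$ on $\sigma_0<n$. Then $\sigma_0/n\Rightarrow V$ by (2.2). Fix $s<s'$ and consider
$$a_n^{-1}\sum_{k\ge ns'}\mathrm e^{-\lambda k/n}\psi(Y_k).$$
Given the path up to $\sigma_s=nu<ns'$, its expectation is $\gamma\int_{s'}^\infty \mathrm e^{-\lambda v}(v-u)^{\gamma-1}dv+o(1)$, by (2.1). The terms with $k\ge\sigma_{s'}$ contribute $\Gamma(1+\gamma)\lambda^{-\gamma}+o(1)$ times the conditional expectation of $\mathrm e^{-\lambda\sigma_{s'}/n}$. By stationarity, the other terms have mean at most
$$\frac1{w_na_n}\sum_{k\ge0}\mathrm e^{-\lambda k/n}\mu(\psi\mathbf 1_{\{\varphi^*>k\}})\to0 .$$

The first point of $u+S$ beyond $s'$ satisfies the same identity without error terms, since the potential density of the subordinator is proportional to $v^{\gamma-1}$. By induction, the finite-dimensional laws of $(\sigma_s/n)$ converge to those of $(\min R\cap[s,\infty))$. Hence $1-\mathcal R_n\Rightarrow R\cap[0,1]$. This applies in particular to a stationary renewal chain, whose visit set in $\{1,\dots,n\}$ has a reflection invariant law. So the law of $R\cap[0,1]$ is reflection invariant, and (a) follows.

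(b) Let $C\in\mathcal T$, and let $\Psi$ be Lipschitz for the Hausdorff metric. By (2.3), $\int\Psi(\mathcal R_n)\mathbf 1_C\circ T^n\,d\mu_n$ changes by $O(\varepsilon^\beta)+o(1)$ if we replace $\mathbf 1_C\circ T^n$ by the average of $\mathbf 1_C\circ T^{n+k}$ over $0\le k<\varepsilon n$. The Birkhoff averages of $\mathbf 1_C$ converge to $m(C)$ uniformly on some $B\subset A$ of positive measure, and $\mu_n(\varphi_B\le n)\to1$. So this average tends to $m(C)$ in $\mu_n$-probability.

This proves (b) for finite unions of rectangles. By the Vitali–Hahn–Saks theorem, the laws $\mu_n\circ T^{-n}$ on $\mathcal T$ are uniformly absolutely continuous with respect to $m$. The same is then true of their powers, and the general case follows by approximation. ∎

## 3. The limiting process

For independent copies $R_j$ of $R$, write $R_J=\bigcap_{j\in J}R_j$. We use three facts.

**(R1)** A fixed point lies in $R$ with probability zero.

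**(R2)** If $|J|\beta\ge1$, then $R_J=\varnothing$ a.s. If $|J|\beta<1$, then $R_J$ is a $(1-|J|\beta)$-stable regenerative set with an independent finite shift. This is Lemma 3.1 of [13], which builds on Hawkes [7]. In the second case, by scaling, $R_J$ meets $(0,1)$ with positive probability.

**(R3)** Almost surely on the event that $R_J$ meets an open interval $I$, the number of intervals $(l/N,(l+1)/N)\subset I$ that meet $R_J$ is at least $cN^{1-|J|\beta}$ for all large $N$, with a random $c>0$. Indeed, the subordinator in (R2) spends a positive time in $I$, and the law of large numbers counts its jumps longer than $2/N$ during that time.

From now on $f$ is bounded and supported by $A$. We normalize it so that $\|f\|_\infty=1$. Let $(\Gamma_j,V_j)$ be the points of a Poisson process on $(0,\infty)^2$ with intensity $du\,\beta v^{\beta-1}dv$. Mark them independently with copies $S_j$ of $S$, Rademacher signs $\epsilon_j$ and, under (T), points $y_j$ with law $m$. Put $R_j=V_j+S_j$. For $\iota=\pm1$, let $F_\iota$ be the smallest $\mathcal T$-measurable function that dominates $(\iota f)_+$ a.e. Define
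$$\eta(I)=\sup_{t\in I}\ \sup_{k\ge0}\ \max_{\iota=\pm1}\ \sum_j\Gamma_j^{-1/\alpha}F_{\iota\epsilon_j}(T^ky_j)\mathbf 1_{\{t\in R_j\}}.\tag{3.1}$$
By (R2), each sum has at most $\ell=\lceil1/\beta\rceil-1$ nonzero terms. By scaling, $\eta$ is self-similar with exponent $\beta/\alpha$. When working on $[0,1]$ we keep only the points with $V_j\le1$. Then the $\Gamma_j$ are the arrival times of a unit rate Poisson process, and the $R_j$ are i.i.d. copies of $R$.

If $\beta\ge1/2$, then $\ell=1$ and ergodicity gives
$$\eta(I)=\sup_j\Gamma_j^{-1/\alpha}\mathbf 1_{\{R_j\cap I\ne\varnothing\}}.$$
In this range we take this formula as the definition, whether or not (T) holds. It is the sup measure of [8], and $\eta([0,t])$ is the process $Z_{\alpha,\beta}(t)$.

Let $\eta_0$ be obtained from (3.1) by replacing each $F_\iota$ with the constant $\|(\iota f)_+\|_\infty$. This is the signed version of the sup measure of [13]. We call $T$ weakly mixing if its bounded eigenfunctions are constant.

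**Proposition 3.1.** *Assume (T) and $\beta<1/2$. If $T$ is weakly mixing, then $\eta=\eta_0$ a.s. Otherwise there is $B\subset A$ such that, for $f=\mathbf 1_B$, the laws of $\eta([0,1])$ and $\eta_0([0,1])$ differ.*

*Proof.* Eigenfunctions are $\mathcal T$-measurable. So if $T$ is weakly mixing, all Cartesian powers of $(E,\mathcal T,m,T)$ are ergodic, and $\eta=\eta_0$.

Let $\chi$ be a nonconstant eigenfunction. Choose $\delta>0$ so that $|\chi(y_1)-\chi(y_2)|>\delta$ with positive probability. Choose $B\subset A$ of positive measure on which $\chi$ oscillates by at most $\delta$. The same bound then holds on $\bar B$, so on this event $T^ky_1$ and $T^ky_2$ never lie in $\bar B$ together. Always $\eta\le\eta_0$. The inequality on $[0,1]$ is strict if, in addition, $\epsilon_1=\epsilon_2$, $R_1\cap R_2$ meets $(0,1)$, and $\ell\,\Gamma_3^{-1/\alpha}<\Gamma_2^{-1/\alpha}$. All this happens with positive probability. ∎

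## 4. Simultaneous visits of independent orbits

In this section $p\ge2$, $p\beta<1$ and $J=\{1,\dots,p\}$. Put $K^{(L)}=\bigcup_{k=0}^LT^{-k}K$. The next theorem does not use (T). It is essential that $L$ does not depend on $K$.

**Theorem 4.1.** *For every open interval $I\subset(0,1)$ and every $\delta>0$ there are $L\in\mathbb N$ and $\varepsilon>0$ with the following property. If $K\subset A$, $\mu(A\setminus K)\le\varepsilon$ and $N\in\mathbb N$, then*
$$\liminf_{n}\mu_n^{\otimes p}\Big(\#\{k\in nI:\ T^kx_i\in K^{(L)}\text{ for all }i\le p\}\ge N\Big)\ge P(R_J\cap I\ne\varnothing)-\delta .$$

We will write the time of a visit as a sum of martingale increments, one for each scale, and couple the increments of the $p$ orbits. We begin with the analytic inequality that governs one scale.

For $\xi\in\mathbb R^p$ put $[\xi]=(\xi_i-\xi_p)_{i<p}$, and let $|\cdot|$ be the maximum norm on $\mathbb R^{p-1}$. Let $\zeta$ have $p$ independent Gamma$(\gamma)$ coordinates, with density $\mathfrak g$. The density of $[\zeta]$ is
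$$\Lambda(t)=\int\prod_{i\le p}\mathfrak g(x+t_i)\,dx>0,\qquad t_p=0 .$$
Put $2\varkappa=1/p-\beta$. The function $\mathrm e^{x/2}\mathfrak g(x)$ is in $L^p$, with $L^p$-modulus of continuity $O(|u|^{2\varkappa})$. By Hölder's inequality,
$$\Lambda(t)+|u|^{-2\varkappa}|\Lambda(t+u)-\Lambda(t)|\le C\mathrm e^{-|t|/2},\qquad 0<|u|\le1.\tag{4.1}$$
Define
$$\|g\|=\sup_t\mathrm e^{|t|/8}\Big(|g(t)|+\sup_{0<|u|\le1}|u|^{-\varkappa}|g(t+u)-g(t)|\Big).$$
Let $\mathcal N$ consist of the functions with $\|g\|<\infty$, $\int g=0$ and $\int tg(t)\,dt=0$. For bounded measurable $h$ and $1\le\rho\le\infty$, let $\|h\|_\rho^*$ be the supremum of $\int hg$ over $g\in\mathcal N$ with $\|g\|\le1$ and support in $\{|t|\le\rho\}$. For constants $0<c_1,c_2\le2^{-p}$, put
$$\Phi(h)=\int h\Lambda+c_1\|h\|_1^*-c_2\|h\|_\infty^* .$$
With $C_*=\sup\Lambda+2$ and $0\le h,h'\le1$ we have
$$\int h\Lambda-Cc_2\le\Phi(h)\le\int h\,(\Lambda+c_1\mathbf 1_{\{|t|\le1\}})\le2,\qquad|\Phi(h)-\Phi(h')|\le C_*\int|h-h'|.\tag{4.2}$$

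For $Q\ge2$ write $h^s(t)=h(s+t/Q)$ and $g_s(t)=Q^{p-1}g(Q(t-s))$, so that $\int h^sg=\int hg_s$. Let $\nu^0$ be the law with Laplace transform $\big((1+\lambda/Q)/(1+\lambda)\big)^\gamma$, and let $\nu$ be $\nu^0$ centred at its mean. Comparing Laplace transforms gives
$$\int\Lambda_{[\xi]}\,\nu^{\otimes p}(d\xi)=\Lambda.\tag{4.3}$$
The law $\nu^0$ is that of a sum of a random number of independent exponential variables of mean $1/Q$. This number has the negative binomial law
$$b(k)=Q^{-\gamma}(1-1/Q)^k\frac{\Gamma(k+\gamma)}{\Gamma(\gamma)\,k!}.$$
So on $(0,\infty)$, $\nu^0$ has the positive continuous density $Q\sum_kb(k+1)\mathrm e^{-Qx}(Qx)^k/k!$. Since $b(k)\ge c/Q$ for $Q/2\le k\le 20Q$, this density is bounded below on $[1,10]$ uniformly in large $Q$.

**Lemma 4.2.** *For all large $Q$ and every $\delta>0$ there are $c_1,c_2\in(0,\delta)$ and a weak neighbourhood $\mathcal U$ of $\nu$ with the following property. Let $\nu_1,\dots,\nu_p\in\mathcal U$ have mean zero and satisfy $\int\mathrm e^{|x|/2}d\nu_i\le25$. Then for every bounded measurable $h$ there is a coupling $\pi$ of the $\nu_i$, whose density with respect to their product lies in $[1/2,3/2]$, such that*
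$$\int\Phi(h^{[\xi]})\,\pi(d\xi)\ge\Phi(h).$$

*Proof.* Write $E$ for expectation under the product of the $\nu_i$.

*Step 1: the negative term.* Let $g\in\mathcal N$ with $\|g\|\le1$. The function $g_s$ and its local Hölder seminorms are bounded by $C_Q\mathrm e^{|s|/4}\mathrm e^{-|t|/4}$. Cut $g_s$ off smoothly at radius $\rho$, and restore its vanishing moments with fixed bump functions in the unit ball. This gives
$$\|h^s\|_\infty^*\le C_Q\mathrm e^{|s|/4}\big(\|h\|_\rho^*+\mathrm e^{-\rho/8}\|h\|_\infty^*\big).$$
Hence there are $\rho\ge 1$ and $C'$, depending on $Q$, such that
$$E\|h^{[\xi]}\|_\infty^*\le\tfrac13\|h\|_\infty^*+C'\|h\|_\rho^*.\tag{4.4}$$

*Step 2: the positive term.* Take a smooth partition of unity $\chi_z(t)=\chi(4Q(t-z))$, $z\in(4Q)^{-1}\mathbb Z^{p-1}$, with $\chi$ supported in the unit ball. Let $g\in\mathcal N$ have norm at most $1$ and support in $\{|t|\le\rho'\}$, where $\rho'\in\{1,\rho\}$. Let $l_z$ be the $L^2(\chi_z)$-projection of $g$ on the affine functions, and write
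$$g=\bar g+\sum_z(g-l_z)\chi_z,\qquad\bar g=\sum_zl_z\chi_z .$$
The function $\bar g$ lies in a bounded subset of a fixed finite-dimensional space $\mathcal V\subset\mathcal N\cap C_c^\infty$.

Each $(g-l_z)\chi_z$ has vanishing moments of orders $0$ and $1$. Since $g$ oscillates by $O(Q^{-\varkappa})$ on the support of $\chi_z$,
$$\int h\,(g-l_z)\chi_z\le CQ^{-(p-1)-\varkappa}\|h^s\|_1^*\qquad\text{whenever }|s-z|<1/(4Q),$$
with $C$ independent of $Q$ and $\rho'$.

If $\mathcal U$ is small, then $[\xi]$ falls in each of the balls $\{|s-z|<1/(4Q)\}$, $|z|\le\rho'+1$, with probability at least $d_{\rho'}Q^{-(p-1)}$. Here $d_{\rho'}>0$, and $d_1$ is independent of $Q$, by the density bounds above. The balls have bounded overlap, so
$$\int h(g-\bar g)\le CQ^{-\varkappa}d_{\rho'}^{-1}E\|h^{[\xi]}\|_1^*.$$
Take $Q$ so large that $CQ^{-\varkappa}/d_1\le1/4$. Then take $c_3>0$ so small that $c_3CQ^{-\varkappa}/d_\rho\le1/4$. There is thus a compact set $\mathcal K\subset\mathcal V$ such that, for each $h$, some $\bar g\in\mathcal K$ satisfies
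$$\|h\|_1^*+c_3\|h\|_\rho^*\le\int h\bar g+\tfrac12E\|h^{[\xi]}\|_1^*.\tag{4.5}$$
Put $\vartheta=\min\{1,2c_3/(3C')\}$.

*Step 3: producing $\bar g$ by a change of coupling.* A function in $C_c^\infty$ with zero integral is the divergence of a $C_c^\infty$ vector field. Applying this twice, we write any $\bar g\in\mathcal V$ as $\sum_{i,j<p}\partial_i\partial_ju_{ij}$ with $u_{ij}\in C_c^\infty$.

Push-forward by $[\,\cdot\,]$ maps $C_c^\infty((0,\infty)^p)$ onto $C_c^\infty(\mathbb R^{p-1})$. It commutes with $\partial_i$ for $i<p$, and it annihilates the range of $\sum_{i\le p}\partial_i$. We may therefore replace $\partial_i^2$ by $-\sum_{j\ne i}\partial_i\partial_j$. So $\bar g$ is the push-forward of a function
$$\sigma=\sum_{i\ne j}\partial_i\partial_jv_{ij},\qquad v_{ij}\in C_c^\infty((0,\infty)^p).$$
All one-dimensional marginals of $\sigma$ vanish.

Let $\zeta'$ have independent Gamma$(\beta)$ coordinates. Since $\beta+\gamma=1$, convolving $\prod_i(1+Q^{-1}\partial_i)\sigma$ with the laws of $\zeta'/Q$ and $\zeta/Q$ returns $\sigma$. Convolve it instead only with the law of $\zeta'/Q$ restricted to a large cube. The result $\sigma'$ belongs to $C_c^\infty((0,\infty)^p)$ and has vanishing marginals, and $\int\Lambda_{[x]}\sigma'(x)\,dx$ is arbitrarily close to $\bar g$ in $\|\cdot\|$.

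Divide $\sigma'$ by the density of $(\nu^0)^{\otimes p}$ and recentre. Doing this for a basis of $\mathcal V$, we obtain a linear map $\bar g\mapsto\theta\in C_c(\mathbb R^p)$. Under $\nu^{\otimes p}$, the mean of $\theta$ given any one coordinate is zero, and
$$\Big\|\int\theta\,\Lambda_{[\xi]}\,d\nu^{\otimes p}-\bar g\Big\|\le\vartheta/4,\qquad\bar g\in\mathcal K .$$
Choose $c_1<\min(\delta,2^{-p})$ with $c_1|\theta|\le1/4$ for all $\bar g\in\mathcal K$, and put $c_2=\vartheta c_1$.

*Step 4: conclusion.* Given $h$, take $\bar g$ from (4.5). Let $\pi$ have density
$$1+c_1\Big(\theta-\sum_iE(\theta\mid\xi_i)+(p-1)E\theta\Big)$$
with respect to the product of the $\nu_i$. Its marginals are exactly the $\nu_i$. As $\mathcal U$ shrinks, the correction terms tend to zero uniformly, so the density lies in $[1/2,3/2]$.

The function
$$g'=\int\Lambda_{[\xi]}\,d\pi-\Lambda-c_1\bar g$$
is in $\mathcal N$, because the $\nu_i$ have mean zero. By (4.1), $s\mapsto\Lambda_s$ is continuous in $\|\cdot\|$, with norm at most $C_Q\mathrm e^{|s|/4}$. So (4.3) and the exponential moment bound give $\|g'\|\le c_2/2$ for small $\mathcal U$, uniformly over $\mathcal K$. Using (4.4),
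$$\int\Phi(h^{[\xi]})d\pi\ge\int h\Lambda+c_1\int h\bar g+\frac{c_1}2E\|h^{[\xi]}\|_1^*-c_2\|h\|_\infty^*-\frac32c_2C'\|h\|_\rho^* .$$
By (4.5) and the choice of $\vartheta$, this is at least $\Phi(h)$. ∎

Fix $Q$ as in Lemma 4.2, and so large that
$$\tfrac32\,2^p(p^2+2)\,Q^{p\beta-1}\le1.\tag{4.6}$$
We next decompose the backward chain into clusters. Given $r_0$ and $K\subset A$, put
$$r_j=Q^jr_0,\quad q_j=\mathrm e^{-1/r_j},\quad G_j=\sum_{k\ge0}q_j^k\widehat T^k,\quad\psi_j=\psi\,(q_0/q_j)^{\varphi^*},\quad g_j=G_j\psi_j .$$
Let $\Theta=\sup_AG_0\psi$. Define the *defect* of a state $x\in A$ by
$$\Delta_j(x)=\frac{G_j(\psi+\Theta\mathbf 1_{A\setminus K})(x)}{g_j(x)}-1\in[0,\infty].$$
Note that $\Delta_0\ge1$ on $A\setminus K$. If $g_j(x)>0$, let $Z_j(x)$ take the value $k$ with probability $q_j^k\widehat T^k\psi_j(x)/g_j(x)$, and let $z_j(x)$ be its mean.

Fix $j\ge1$ and start the chain at $x\in A$. At each time $k\ge1$ let an independent clock ring with probability $\omega=1-q_{j-1}/q_j\le1/r_{j-1}$. Put $\tau_0=0$, and let $\tau_{c+1}$ be the first time $k$ such that $Y_k\in A$ and the clock has rung in $(\tau_c,k]$. *Cluster* $c$ consists of the times $k\ge\tau_c$ with no ring in $(\tau_c,k]$.

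The clusters are disjoint. A time $k$ lies in one of them exactly when there is no ring in $(k-\varphi^*(Y_k),k]$. The strong Markov property therefore gives, for nonnegative $\phi$ and $u$,
$$E_x\sum_cq_j^{\tau_c}\sum_{k\ge0}q_{j-1}^ku(\tau_c+k)\widehat T^k\phi(Y_{\tau_c})=\sum_{k\ge0}q_j^ku(k)\widehat T^k\big(\phi\,(q_{j-1}/q_j)^{\varphi^*}\big)(x).\tag{4.7}$$
Taking $\phi=\psi_{j-1}$, we see that
$$\Pi_j(x,\cdot)=\frac1{g_j(x)}E_x\sum_cq_j^{\tau_c}g_{j-1}(Y_{\tau_c})\,\delta_{(\tau_c,Y_{\tau_c})}$$
is a probability law for a pair $(\tau,y)$, and that $Z_j(x)\overset d=\tau+Z_{j-1}(y)$. Taking $\phi=\psi+\Theta\mathbf 1_{A\setminus K}$, we get
$$\int\Delta_{j-1}(y)\,d\Pi_j(x,\cdot)\le\Delta_j(x).\tag{4.8}$$

**Lemma 4.3.** *Given $\mathcal U$, there are $\varepsilon_1\in(0,1)$ and $r_*$, independent of $K$, such that the following holds when $r_0\ge r_*$ and $\Delta_j(x)\le\varepsilon_1$. First, $z_j(x)\le4r_j$. Second, if $j\ge1$, then $g_{j-1}\le2Q^{-\gamma}g_j(x)$ on $A$, and under $\Pi_j(x,\cdot)$ the law of*
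$$\xi=\big(\tau+z_{j-1}(y)-z_j(x)\big)/r_j$$
*satisfies the hypotheses of Lemma 4.2.*

*Proof.* We have $\psi_j\le\psi$ and $g_j(x)\ge G_j\psi(x)/(1+\Delta_j(x))$. So (2.1) gives the bound on $g_{j-1}$, and also $E\mathrm e^{Z_j(x)/(2r_j)}\le5$. The variable $\xi$ is a conditional expectation of $(Z_j(x)-z_j(x))/r_j$. Jensen's inequality now gives the bound on $z_j$ and both moment conditions.

Let $\Delta_j(x)\to0$ and $r_0\to\infty$. By (2.1), $Z_j(x)/r_j$ converges to the Gamma$(\gamma)$ law, together with its mean. By (4.8), the same is true of $Z_{j-1}(y)/r_{j-1}$ for all $y$ outside a set of vanishing probability. Dividing Laplace transforms, we get $\tau/r_j\Rightarrow\nu^0$, and hence $\xi\Rightarrow\nu$. ∎

Now start $p$ independent chains at $x=(x_1,\dots,x_p)\in A^p$. For $t\in\mathbb Z^{p-1}$, a *$t$-meeting* is a vector $k\in\mathbb N_0^p$ with $[k]=t$ and $Y^i_{k_i}\in K^{(L)}$ for all $i$. The $t$-meetings are totally ordered, and we denote the first by $\mathbf k$. Write $\Sigma k$ for the sum of the coordinates of $k$, and put
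$$s_j(x,t)=E_x\,q_j^{\Sigma\mathbf k},$$
with contribution zero if there is no meeting. For real $t$, take integer parts.

**Lemma 4.4.** *Let $c_1,c_2,\varepsilon_1$ and $r_0\ge r_*$ be as above, and let $\delta_0>0$. There are $L$ and $H$, independent of $K$, such that for all $j\ge0$, all $x\in A^p$ with every $g_j(x_i)>0$, and all measurable $0\le h\le1$,*
$$\Phi\big(h([z_j(x)]+r_j\,\cdot)\big)\le\frac1{r_j^{p-1}}\int h(t)\min\{Hs_j(x,t),C_*\}\,dt+\delta_0+\frac2{\varepsilon_1}\sum_i\Delta_j(x_i).\tag{4.9}$$
*Here $z_j(x)=(z_j(x_i))_{i\le p}$.*

*Proof.* At each level it suffices to prove (4.9), for all $h$, with $Hs_j$ in place of the minimum. Indeed, one then applies that inequality to $h\mathbf 1_{\{Hs_j\le C_*\}}$ and uses the Lipschitz bound in (4.2). Since $\Phi\le2$, we may also assume that every $\Delta_j(x_i)\le\varepsilon_1$.

For $j=0$ this forces $x_i\in K$, so $Y^i_k\in K^{(L)}$ for $0\le k\le L$. Thus $s_0(x,t)\ge q_0^{pL}$ for $|t|\le L/2-1$. By (4.2) and $z_0(x_i)\le4r_0$, the claim holds for a large $L=L(r_0,\delta_0)$ and
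$$H=C_*\max\{q_0^{-pL},(1+Q)^p\}.$$

Let $j\ge1$. Give the chains independent clocks. For a multi-index $c$, let $\tau^c$ be the vector of starting times of the $p$ clusters, and put $s^c=s_{j-1}(Y_{\tau^c},t-[\tau^c])$. We claim that
$$E_x\sum_cq_j^{\Sigma\tau^c}\min\{s^c,(1+Q)^{-p}\}\le(p^2+2)\,s_j(x,t).\tag{4.10}$$

Call $c$ *late* if $\tau^c$ exceeds $\mathbf k$ in every coordinate. This event is determined by the paths up to $\tau^c$. In chain $i$, every cluster start after $\mathbf k_i$, except possibly the first, is preceded by its own ring after $\mathbf k_i$. The clocks are independent of $\mathbf k$, and $1+\omega\sum_{k\ge1}q_j^k\le1+Q$. So the late indices contribute at most $s_j(x,t)$.

Let $\mathbf k^c$ be the first $t$-meeting not before $\tau^c$, and let $F_c$ be the event that it lies in the $p$ clusters indexed by $c$. Given the paths and clocks up to $\tau^c$, the expectation of $q_j^{\Sigma\mathbf k^c}\mathbf 1_{F_c}$ is $q_j^{\Sigma\tau^c}s^c$. Hence the remaining indices contribute at most
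$$E_x\big[q_j^{\Sigma\mathbf k}\,\#\{c\text{ not late}:F_c\text{ occurs}\}\big].$$
For such an index, $\mathbf k^c=\mathbf k+(u,\dots,u)$ with $u\ge0$, and some clock $i$ does not ring in $(\mathbf k_i,\mathbf k_i+u]$. The meetings belonging to different indices are separated by a ring. So the count is at most one plus the number of rings that occur after $\mathbf k$ until every clock has rung. By Wald's identity its conditional mean is at most $1+p^2$. This proves (4.10).

Apply Lemma 4.2 to the function $h([z_j(x)]+r_j\,\cdot)$ and the $p$ laws from Lemma 4.3. The resulting density defines a coupling $\pi$ of the laws $\Pi_j(x_i,\cdot)$ such that
$$\Phi\big(h([z_j(x)]+r_j\,\cdot)\big)\le\int\Phi\big(h([\tau]+[z_{j-1}(y)]+r_{j-1}\,\cdot)\big)\,d\pi .$$
Bound the integrand by the induction hypothesis. The marginals of $\pi$ are exact, so (4.8) bounds the defect terms with no loss. For the main term, use that the density of $\pi$ is at most $3/2$, then Lemma 4.3, and then (4.10). It is at most
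$$\tfrac32\,(2Q^{-\gamma})^p(p^2+2)\,\frac H{r_{j-1}^{p-1}}\int h(t)s_j(x,t)\,dt .$$
By (4.6), this is at most $Hr_j^{-(p-1)}\int hs_j$. ∎

The following lemma turns many chances into many successes.

**Lemma 4.5.** *Let $(\mathcal F_l)$ be a filtration on a measure space with measure $\mathbb P$. Let $\mathcal A_l$ and $\mathcal B_l\in\mathcal F_{l+d}$ be finitely many events, with $\mathbb P(\bigcup\mathcal B_l)\le1$ and $\mathbb P(\mathcal B_l\cap F)\ge c\,\mathbb P(\mathcal A_l\cap F)$ for all $F\in\mathcal F_l$. Then the event that at least $N'$ of the $\mathcal A_l$ and fewer than $N$ of the $\mathcal B_l$ occur has measure at most $d^2N/(cN')$.*

*Proof.* Fix a residue class modulo $d$. Let $F_l\in\mathcal F_l$ be the event that fewer than $N$ of the earlier events $\mathcal B_{l'}$ in this class occur. Summing over the class,
$$\sum\mathbb P(\mathcal A_l\cap F_l)\le c^{-1}\sum\mathbb P(\mathcal B_l\cap F_l)\le N/c .$$
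On the event in question, at least $N'/d$ of the events $\mathcal A_l\cap F_l$ occur in some class. Apply Markov's inequality and sum over the classes. ∎

*Proof of Theorem 4.1.* Consider $p$ independent stationary backward chains and a window $[0,n')$. Choose $j$ with $n'\le r_j<Qn'$. If all the chains visit $A$ in the window, let $e_i$ and $x_i$ be the times and states of their first visits. Call the window *favourable* if $s_j(x,-[e])\ge s_*$. Given the paths up to these visits, a favourable window has probability at least $s_*/2$ of producing a common visit to $K^{(L)}$ before time $dn'$, where $d=\lceil Q\log(2/s_*)\rceil+1$.

We first show that, given $\delta_1>0$, the constants $L,\varepsilon,s_*$ can be chosen so that for all large $n'$
$$\mathbb P_\mu^{\otimes p}(\text{all chains visit $A$ in the window, which is not favourable})\le\delta_1w_{n'}^p.\tag{4.11}$$
Given that a chain visits $A$ in the window, its pair $(e_i,x_i)$ has the law $\mathsf P$ with density $w_{n'}^{-1}\mathbf 1_{\{e<\min(\varphi(x),n')\}}$ on $\mathbb N_0\times A$. We need three estimates.

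First, $\mathsf P(\varphi(x)\le\delta'n')\le w_{\lceil\delta'n'\rceil}/w_{n'}\to\delta'^\beta$. Given states with every $\varphi(x_i)>\delta'n'$, the vector $[e]$ takes each value with probability at most $(\delta'n')^{-(p-1)}$.

Second, suppose that every $\Delta_j(x_i)\le\varepsilon_2\le\varepsilon_1$. Let
$$\mathcal Z=\{t\in\mathbb Z^{p-1}:|t|\le r_j,\ s_j(x,t)<s_*\}.$$
Apply (4.9) to the indicator of the unit cubes based at $\mathcal Z$. Since $\Lambda$ is bounded below on $\{|t|\le6\}$, (4.2) gives
$$\#\mathcal Z\le C\,(c_2+\delta_0+\varepsilon_2/\varepsilon_1+Hs_*)\,r_j^{p-1},$$
where $C$ depends only on $p$ and $\beta$.

Third, put $\phi=\psi-\psi_j+\Theta\mathbf 1_{A\setminus K}$. Then $\Delta_j\le\varepsilon_2$ wherever $G_j\phi\le\varepsilon_2G_j\psi/2$. By stationarity,
$$\int G_j\phi\,d\mathsf P\le\frac{q_j^{-n'}\mu(\phi)}{(1-q_j)\,w_{n'}}.$$
So (2.1), (2.2) and Markov's inequality give
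$$\mathsf P(\Delta_j>\varepsilon_2)\le C_Q\,\varepsilon_2^{-1}\Big(\mu\big(\psi(1-q_0^{\varphi^*})\big)+\Theta\varepsilon\Big).$$

Now choose, in this order, $\delta'$ small, $c_2$ and $\delta_0$ small, $\varepsilon_2$ small, and $r_0$ large. This fixes $L$, $H$ and $\Theta$. Finally choose $s_*$ and $\varepsilon$ small. This proves (4.11).

By (R3), there are an interval $I'$ with closure in $I$ and a constant $c>0$ such that the following holds for all large $N_1$. With probability at least $P(R_J\cap I\ne\varnothing)-\delta/2$, at least $cN_1^{1-p\beta}$ of the intervals $(l/N_1,(l+1)/N_1)\subset I'$ meet $R_J$. Take $\delta_1=c\delta/4$ and $n'=\lfloor n/N_1\rfloor$, and use the measure $\mathbb P=w_n^{-p}\mathbb P_\mu^{\otimes p}$.

By Proposition 2.1(a), all the chains visit $A$ in at least $cN_1^{1-p\beta}$ of the corresponding windows of length $n'$, with asymptotically at least the same probability. By (4.11), the mean number of such windows that are not favourable is at most
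$$\delta_1N_1(w_{n'}/w_n)^p\to\delta_1N_1^{1-p\beta}.$$
So, after losing another $\delta/2$ in probability, at least $cN_1^{1-p\beta}/2$ windows are favourable.

Apply Lemma 4.5 with $\mathcal A_l$ the event that window $l$ is favourable, and $\mathcal B_l$ the event that it is favourable and produces a common visit. Each common visit accounts for at most $d$ of the events $\mathcal B_l$. For large $N_1$, these visits correspond to times in $nI$. Hence there are at least $N$ of them outside an event of measure $O(N_1^{p\beta-1})$. Let $N_1\to\infty$. ∎

Under (T), near coincidences yield exact ones. For sets $B_1,\dots,B_p\subset A$ of positive measure, define
$$\mathcal X(B_1,\dots,B_p)=\{y\in E^p:\ (T^ky_i)_i\in\textstyle\prod_i\bar B_i\text{ for infinitely many }k\}.$$
By Poincaré recurrence, replacing "infinitely many" by "some" changes this set only by a null set.

**Proposition 4.6.** *Assume (T), and let $\mathcal X=\mathcal X(B_1,\dots,B_p)$. For every open interval $I\subset(0,1)$,*
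$$\liminf_n\mu_n^{\otimes p}\big(\exists k\in nI:\ T^kx_i\in B_i\text{ for all }i\big)\ge P(R_J\cap I\ne\varnothing)\,m^{\otimes p}(\mathcal X).$$

*Proof.* Fix $\delta>0$ and an interval $I'$ with closure in $I$. Take $L$ and $\varepsilon$ from Theorem 4.1 for $I'$ and $\delta$. Let $\mathcal X_0$ be the set of tuples that enter $\prod\bar B_i$ before time $N_0$, with $N_0$ so large that $m^{\otimes p}(\mathcal X_0)\ge m^{\otimes p}(\mathcal X)-\delta$. This set is a finite union of rectangles of tail sets. We choose $K$, with $\mu(A\setminus K)\le\varepsilon$, to have two properties.

1. By the theorems of Birkhoff and Egorov, there is $L'$ such that, for all $x\in K^p$ and $0\le l_i\le L$, at least a fraction $m^{\otimes p}(\mathcal X)-2\delta$ of the vectors $e\in\{0,\dots,L'-1\}^p$ satisfy $(T^{l_i+e_i}x_i)_i\in\mathcal X_0$.
2. By (2.4), there are $k_0\ge1$ and $c>0$ such that, for $x\in K$ and $0\le l\le L+L'+N_0$, the relation $T^lx\in\bar B_i$ implies $T^{l+k_0}x\in D_i:=\{\widehat T^{k_0}\mathbf 1_{B_i}\ge c\}$.

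Suppose that all $p$ orbits lie in $K^{(L)}$ at time $k$. Then, for a fraction at least $m^{\otimes p}(\mathcal X)-2\delta$ of the vectors $e$, the shifted tuple $(T^{e_i}x_i)_i$ visits $\prod D_i$ at a time in $k+L+k_0+[0,N_0)$. If there are $N$ such times $k$, then for a fraction at least $m^{\otimes p}(\mathcal X)-3\delta$ of the vectors $e$ the shifted tuple makes at least $\delta N/N_0$ such visits.

Average over $e$ and remove the shifts by (2.3). The unshifted tuple makes that many visits to $\prod D_i$, within a bounded distance of $nI'$, with asymptotic probability at least
$$\big(P(R_J\cap I'\ne\varnothing)-\delta\big)_+\big(m^{\otimes p}(\mathcal X)-3\delta\big)_+ .$$
For the backward chains, a visit to $\prod D_i$ is followed $k_0$ steps later by a visit to $\prod B_i$ with probability at least $c^p$. By Lemma 4.5, the probability that all these chances fail is $O(1/N)$. Let $N\to\infty$, then $\delta\to0$ and $I'\uparrow I$. ∎

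## 5. A functional limit theorem for partial maxima

Let $(X_n)$ be given by (1.1), and put
$$M_n(I)=\max_{k\in nI}|X_k|,\qquad b_n^\alpha=\int_E\max_{1\le k\le n}|f\circ T^k|^\alpha d\mu,\qquad C_\alpha=\Big(\int_0^\infty x^{-\alpha}\sin x\,dx\Big)^{-1}.$$
By (2.2), $b_n^\alpha\sim\|f\|_\infty^\alpha w_n$. The normalization $\|f\|_\infty=1$ therefore costs no generality.

**Theorem 5.1.** *Let $T$ be conservative, ergodic, measure preserving and pointwise dual ergodic, with $(a_n)\in RV_{1-\beta}$ and $0<\beta<1$. Let $f$ be supported by a uniform set $A$, with $\|f\|_\infty=1$, and let $0<\alpha<2$.*

*(i) Suppose that $\beta\ge1/2$, or that (T) holds. Then $b_n^{-1}M_n(I)\Rightarrow C_\alpha^{1/\alpha}\eta(I)$, jointly for finitely many bounded intervals $I\subset[0,\infty)$. Moreover,*
$$\Big(\frac1{b_n}\max_{1\le k\le\lfloor nt\rfloor}|X_k|,\ t\ge0\Big)\Rightarrow\big(C_\alpha^{1/\alpha}\eta([0,t]),\ t\ge0\big)$$
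*in the $M_1$-topology on $D[0,\infty)$, and in the $J_1$-topology if $f=\mathbf 1_A$. For $\beta\ge1/2$ the limit is $C_\alpha^{1/\alpha}Z_{\alpha,\beta}$.*

*(ii) If $\beta<1/2$, then, with or without (T), the sequence $b_n^{-1}\max_{k\le n}|X_k|$ is tight and none of its limit points has a Fréchet law.*

*Proof.* By regular variation and self-similarity we may work on $[0,1]$. The series representation [12, Section 3.10] gives
$$(X_k)_{k\le n}\overset d=\Big((C_\alpha w_n)^{1/\alpha}\sum_j\epsilon_j\Gamma_j^{-1/\alpha}f(T^kU_j)\Big)_{k\le n},\tag{5.1}$$
where the $U_j$ are i.i.d. with law $\mu_n$.

We first truncate. Let $W_{n,k}$ be the sum of the terms of the series with $\Gamma_j>u$. It is symmetric and infinitely divisible, with jumps at most $u^{-1/\alpha}$ and variance at most $C(u)/w_n$. With $s=u^{1/\alpha}\log w_n$, the Lévy–Khinchine formula gives $E\mathrm e^{sW_{n,k}}\le C'(u)$. Hence
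$$P\Big(\max_{k\le n}|W_{n,k}|>\delta\Big)\le2C'(u)\,n\,w_n^{-\delta u^{1/\alpha}}\to0\qquad\text{if }\beta\delta u^{1/\alpha}>1.\tag{5.2}$$
Removing the same terms from (3.1) changes $\eta$ by at most $\ell u^{-1/\alpha}$. By Theorem 3.2 of [3], it suffices in (i) to treat finitely many terms, $j\le N$, with fixed coefficients $\theta_j=\epsilon_j\Gamma_j^{-1/\alpha}$. By uniform approximation, we may also assume that $f$ takes finitely many values, each on a set of positive measure.

For nonempty $J\subset\{1,\dots,N\}$, a vector $v=(v_j)_{j\in J}$ of nonzero values of $f$, and an open interval $I$, put
$$\mathcal M_n(J,v,I)=\{\exists k\in nI:\ f(T^kU_j)=v_j\text{ for all }j\in J\},$$
$$\mathcal M(J,v,I)=\{R_J\cap I\ne\varnothing,\ (y_j)_{j\in J}\in\mathcal X(J,v)\}.$$
Here $\mathcal X(J,v)$ is the set $\mathcal X$ associated with the sets $\{f=v_j\}$. When $\beta\ge1/2$, omit the condition on the $y_j$. By Skorohod's representation, we may assume that the convergence in Proposition 2.1 is almost sure. We claim that
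$$P\big(\mathcal M_n(J,v,I)\,\triangle\,\mathcal M(J,v,I)\big)\to0.\tag{5.3}$$

If $\mathcal M_n$ occurs along a subsequence, then $R_J$ meets the closure of $I$, and so by (R1) it meets $I$. Under (T), Poincaré recurrence also shows that $\mathcal M_n$ a.s. implies $(T^nU_j)_{j\in J}\in\mathcal X(J,v)$. Thus $P(\mathcal M_n\setminus\mathcal M)\to0$. It remains to see that $\liminf P(\mathcal M_n)\ge P(\mathcal M)$. This follows from (2.2) and Proposition 2.1(a) if $|J|=1$, from (R2) if $|J|\beta\ge1$, and from Proposition 4.6 otherwise.

We deduce that, in probability,
$$\max_{k\in nI}\Big|\sum_{j\le N}\theta_jf(T^kU_j)\Big|\to\max_{J,v}\Big|\sum_{j\in J}\theta_jv_j\Big|\,\mathbf 1_{\mathcal M(J,v,I)}.\tag{5.4}$$
The upper bound is immediate from (5.3). For the lower bound, note that by (R1) and independence, the first point of $R_J$ after any rational time lies in no $R_i$ with $i\notin J$. So on $\mathcal M(J,v,I)$ there is a rational interval $I'\subset I$ that meets $R_J$ and whose closure misses the other $R_i$, $i\le N$. For large $n$ the terms outside $J$ vanish throughout $nI'$, and we apply (5.3) to $I'$.

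Since $F_\iota=\max_v(\iota v)_+\mathbf 1_{\overline{\{f=v\}}}$, the right side of (5.4) is the truncated version of $\eta(I)$. This proves the convergence for intervals. The partial maxima are monotone, so $M_1$-convergence follows; see [14, Chapter 12].

Let $f=\mathbf 1_A$. Let $nt_J^n$ be the first time in $\{1,\dots,n\}$ at which all the orbits indexed by $J$ lie in $A$, with $t_J^n=\infty$ if there is none. By (5.3), $t^n_J$ converges in probability to a limit $t_J$ that is either $\min R_J$ or $\infty$. A finite $t_J$ lies in no $R_i$ with $i\notin J$. Hence the finite $t_J$ are distinct, and with probability tending to one the truncated partial maximum equals
$$\max_J\Big|\sum_{j\in J}\theta_j\Big|\mathbf 1_{\{t^n_J\le t\}},\qquad 0\le t\le1 .$$
These step functions converge in the $J_1$-topology. This completes (i).

For (ii), let $W_n$ be the maximum over $k\le n$ of the absolute value of the series in (5.1). By Proposition 2.1(a) and (R2), with probability tending to one at most $\ell$ of the first $N$ orbits are ever in $A$ together. With (5.2), this shows that $(W_n)$ is tight. Let $W$ be a limit point, taken jointly with $(\Gamma_j)$. Then
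$$\Gamma_1^{-1/\alpha}\le W\le\sum_{j\le\ell}\Gamma_j^{-1/\alpha}.$$
For the lower bound, look at the first visit of $U_1$ to $\{|f|>1-\delta\}$. Each other orbit is in $A$ at that time with probability at most $\mu(A)/w_n$.

It follows that $P(W>x)\sim x^{-\alpha}$. If $W$ were Fréchet, it would therefore have the law of $\Gamma_1^{-1/\alpha}$, and would equal it a.s.

Choose $\iota$ such that $B=\{\iota f>2/3\}$ has positive measure. Apply Theorem 4.1 with $p=2$ and $K=A\cap\{\varphi_B\le L''\}$, where $L''$ is large. With probability bounded away from zero, $U_1$ and $U_2$ visit $B$ at times that differ by at most $L+L''$. There are finitely many possible differences. So, by (2.3), they visit $B$ at the same time $k\le n$ with probability bounded away from zero.

Intersect this event with the independent event $\{\epsilon_1=\epsilon_2,\ \Gamma_2^{-1/\alpha}>\frac34\Gamma_1^{-1/\alpha}\}$. The other terms are again negligible at time $k$, so $P(W\ge\frac87\Gamma_1^{-1/\alpha})>0$. Thus $W$ is not Fréchet. ∎

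**Remark 5.2.** By Theorem 3.2 of [10], every limit $\eta([0,\cdot])$ in part (i) is self-similar with stationary max-increments. For exact maps it equals $\eta_0([0,\cdot])$, and depends on $f$ only through $\|f_+\|_\infty$ and $\|f_-\|_\infty$.

**Remark 5.3.** Condition (T) enters only through Propositions 2.1(b) and 4.6, which pass from near coincidences to exact ones. When $\beta<1/2$ and (T) fails, we have proved tightness and the absence of Fréchet limit points, but not convergence.

We end with two families of examples. First, take the shift of an irreducible null recurrent Markov chain with wandering rate in $RV_\beta$, and let $A$ be the set of paths starting at a fixed state. If the chain has period $d$, its tail $\sigma$-field is generated by the $d$ cyclic classes [4], so (T) holds. Theorem 5.1 applies with no further condition on the return law. For $f=\mathbf 1_A$, each Poisson point carries a uniform residue modulo $d$, and only points with equal signs and equal residues add up.

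Second, let $T_0$ be any exact map satisfying the assumptions of Section 2, with uniform set $A_0$. Let $T_1$ be any invertible ergodic map of a probability space $\Omega$. Then $A_0\times\Omega$ is a uniform set for $T_0\times T_1$, whose tail factor is $T_1$. So every such $T_1$ occurs in (3.1), and by Proposition 3.1 it affects the limit for some $f$ exactly when $\beta<1/2$ and $T_1$ has a nontrivial eigenvalue.
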